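# An asymptotically exact memory function for a facilitated model of viscous liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulation data for glass-forming liquids have been fitted using a memory function with a negative power-law tail and an exponential cut-off. In three dimensions (3D) the fitted exponent is close to 3/2. We derive this form, with no closure approximation, for the one-spin facilitated Fredrickson–Andersen model at low temperature. In 3D the exponent is exactly 3/2 for the persistence function and for every local probe of the mobility. The formula holds from times long compared with the defect hopping time up to any fixed multiple of the cut-off time. The amplitude and the cut-off are not free parameters: both are fixed by the relaxation time, the defect concentration and the defect diffusion constant. In two dimensions (2D) the power law is replaced by $1/(t\ln^2t)$. For 3D probes as large as the distance between defects the relaxation is strongly stretched, and the exponent is again 3/2.

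## I. Introduction

The shape of the alpha relaxation is one of the few quantitative clues to the dynamics of viscous liquids, and it appears to vary little from one liquid to another. Dielectric and light-scattering spectra often decay as $\omega^{-1/2}$ above the loss peak [1,2]. Bailey [3] found a time-domain counterpart in simulations of binary Lennard-Jones liquids. The self-intermediate scattering function and the autocorrelation functions of pressure and shear stress could all be fitted using a memory function

$$K(t)=-A\,t^{-\alpha}e^{-t/\tau_c},\qquad t>0, \tag{1}$$

with $\alpha\approx1.50$ in 3D and $1.58$ in 2D, apparently at every temperature. Equation (1) was a fitting form. The origin of the exponent was left open, as were the relation of $\tau_c$ to the relaxation time $\tau_\alpha$ and the possibility that $\tau_c$ depends on system size.

This paper answers these questions for a standard interacting glass model, that of Fredrickson and Andersen (FA) [4]. Let $c$ be the concentration of mobile defects and $D$ their diffusion constant, in lattice units. We prove that on the infinite cubic lattice, at low temperature,

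$$K(t)\simeq-\frac{1}{c\,\tau_\alpha^2}\,\frac{e^{-t/\tau_c}}{(4\pi Dt)^{3/2}},\qquad \frac1{\tau_c}\simeq\frac1{\tau_\alpha}+C_*\,cD, \tag{2}$$

where $C_*=11.619\ldots$ is a lattice constant. The relaxing quantity enters only through its own $\tau_\alpha$. Earlier explanations of square-root behavior used independent defects [5,6] or a phenomenological field theory [7]. For the FA model itself, scaling exponents and bounds up to constant factors were known [8–10]. To our knowledge Eq. (1) has not previously been derived for an interacting glass model in 3D. Our results concern this model, and we do not prove Eq. (1) for a Lennard-Jones liquid.

The next section collects the properties of the memory function that we need, and Sec. III defines the model. Section IV bounds the Laplace transform of $K$ from both sides. The results follow in Sec. V, and Sec. VI compares them with earlier theory and with the simulations.

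## II. The memory function for reversible dynamics

### A. A variational principle

The memory function of a normalized correlation function $\psi$ is defined by $\dot\psi(t)=-\int_0^tK(t-t')\psi(t')dt'$. In terms of Laplace transforms,

$$\tilde K(s)=1/\tilde\psi(s)-s,\qquad \tau_\alpha\equiv\int_0^\infty\psi\,dt=1/\tilde K(0).$$

All our correlation functions have the form $\psi(t)=\langle\Omega,e^{-tH}\Omega\rangle$, where $H\ge0$ is self-adjoint and $\Omega$ is a unit vector in its domain. Then $1/\tilde\psi(s)$ is the minimum of $\langle g,(s+H)g\rangle$ subject to $\langle\Omega,g\rangle=1$. If $Q$ is the projector orthogonal to $\Omega$, this gives

$$\tilde K(s)=\inf_{\langle\Omega,g\rangle=1}\big[\langle g,Hg\rangle+s\|Qg\|^2\big]. \tag{3}$$

Carrying out the minimization yields Mori's expression [11],

$$K(t)=v\,\delta(t)-M(t),\qquad M(t)=\langle QH\Omega,e^{-tQHQ}QH\Omega\rangle,$$

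where $v=\langle\Omega,H\Omega\rangle$ is the initial decay rate. In particular $M$ is non-negative and non-increasing, and $\tilde K$ is concave.

### B. From the transform to the tail

These properties allow us to return to the time domain. Consider a sequence of temperatures and times $t$. Suppose there are numbers $P$ and $N>0$, varying along the sequence, such that for every $\lambda>0$

$$\frac{\tilde K(\lambda/t)-P}{N}\to\Phi(\lambda),\qquad \Phi'(\lambda)=\int_0^\infty x\,k(x)e^{-\lambda x}dx, \tag{4}$$

with $k$ continuous on $(0,\infty)$. Then

$$tM(t)/N\to k(1). \tag{5}$$

Indeed, by concavity the $\lambda$-derivatives in Eq. (4) also converge. These derivatives are the Laplace transforms of $x\,tM(tx)/N$. By the continuity theorem [12], the integral of $tM(tx)/N$ over any compact interval in $(0,\infty)$ converges to that of $k$. Monotonicity of $M$ then gives pointwise convergence.

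### C. Discrete memory function

Reference [3] samples $\psi_j=\psi(j\Delta t)$ and defines $K_j$ by $\psi_{n+1}-\psi_n=-\sum_{j=0}^nK_{n-j}\psi_j$. With $U=e^{-\Delta tH}$ one has

$$-K_j=\langle QU\Omega,(QUQ)^{j-1}QU\Omega\rangle,\qquad j\ge1,$$

which is again non-negative and non-increasing.

Put $x=s\Delta t$, $y=[s+\tilde K(s)]\Delta t$ and $\beta(x)=(1-e^{-x})^{-1}-1/x$. The spectral theorem gives $\sum_j\psi_je^{-jx}=1/y+\bar\beta$, where $\bar\beta=\langle\Omega,\beta(x+\Delta tH)\Omega\rangle$. The recursion therefore becomes

$$e^{-x}\sum_jK_je^{-jx}=\frac{y}{1+\bar\beta y}-\frac{x}{1+\beta(x)x}.$$

Since $|\beta'|\le1/12$, we have $|\bar\beta-\beta(x)|\le v\Delta t/12$. Also $0\le\tilde K\le v$. For fixed $\Delta t$ and $s,v\le1$ it follows that

$$\sum_jK_je^{-js\Delta t}=\Delta t\,\tilde K(s)+O\big(v(s+v)\big). \tag{6}$$

Whenever this error is $o(N)$ and $t=j\Delta t\to\infty$, the argument of Sec. II B shows that $K_j/(\Delta t)^2$ has the same tail as $K(t)$.

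## III. Model

### A. System and dynamics

Each site of $\mathbb Z^d$, $d=2$ or $3$, represents a cell of liquid. The cell is either mobile ($n_x=1$, a defect) or immobile ($n_x=0$). Let $z=e^{-1/T}$. For each mobile neighbor, a site flips $0\to1$ at rate $z$ and $1\to0$ at rate 1. In equilibrium the $n_x$ are independent, with mean $c=z/(1+z)$.

Defects branch and coalesce, and an isolated defect diffuses with constant $D\equiv z/2$. **From now on time is measured in units of $1/D$**, so the two rates are $2$ and $2/z$.

### B. Correlation functions

A *probe* is a rate $V=\sum_x\theta_xn_x$. The couplings $\theta_x\ge0$ are independent of temperature, not all zero, and vanish outside a finite set. The corresponding relaxation function is the equilibrium average

$$\psi(t)=\Big\langle\exp\Big[-\int_0^tV(t')\,dt'\Big]\Big\rangle. \tag{7}$$

This covers three kinds of observable.

*Stress and pressure.* Let each cell carry an internal variable that does not affect the defects and is redrawn from its equilibrium distribution at rate $V$ (translated to that cell). Its autocorrelation function is Eq. (7). Different cells are uncorrelated, so the same holds for the sum over cells.

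*Self-intermediate scattering.* Let a molecule make independent symmetric jumps at rate $V$. We treat the jumps as small on the scale of a cell, so that the molecule is always governed by the same $V$. Then $F_s(q,t)$ is Eq. (7) with $\theta_x$ multiplied by $1-\hat p(q)$, where $\hat p$ is the characteristic function of a jump.

*Persistence.* This is the probability that an initially immobile origin has not yet flipped. Until it does, the other sites evolve as an FA model on $\mathbb Z^d\setminus\{0\}$. The persistence function is therefore Eq. (7) on this punctured lattice, with $\theta_x=2$ on the neighbors of the origin.

We write $\Lambda$ for whichever lattice applies. By the Feynman–Kac formula we are in the setting of Sec. II, with $\Omega=1$, $v=c\sum\theta_x$ and

$$\langle g,Hg\rangle=c(1-c)\sum_{\langle xy\rangle}\Big\langle(g_{10}-g_{01})^2+4\Big(g_{11}-\frac{g_{10}+g_{01}}2\Big)^2\Big\rangle+\langle Vg^2\rangle. \tag{8}$$

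The sum is over bonds, and the subscripts give the values of $n_x$ and $n_y$. We have used the identity

$$2(p-b)^2+2(p-b')^2=(b-b')^2+4\big[p-\tfrac12(b+b')\big]^2. \tag{9}$$

Functions of finitely many sites form a core for $H$ [13], so they suffice in Eq. (3).

## IV. Analysis: Determining $\tilde K(s)$

### A. An equivalent resistor network

Let $e_x=(c-n_x)/(1-c)$. It takes the values $z$ and $-1$, and has mean zero and variance $z$. Expand

$$g=\sum_A\gamma(A)\prod_{x\in A}e_x$$

over finite sets $A\subset\Lambda$. Then $\langle g\rangle=\gamma(\emptyset)$ and $\langle g^2\rangle=\sum_Az^{|A|}\gamma(A)^2$.

On a given bond, write $g=a+be_x+b'e_y+pe_xe_y$. Direct substitution gives

$$g_{10}-g_{01}=\frac{b'-b}{1-c},\qquad g_{11}-\frac{g_{10}+g_{01}}2=\frac{p-(b+b')/2}{1-c}.$$

Similarly, writing $g=a+be_x$ gives $\langle n_xg^2\rangle=(1-c)z\langle(a-b)^2\rangle$. With $Ax$ denoting $A\cup\{x\}$, define

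$$\begin{aligned}\mathcal E_s(\gamma)={}&\sum_Az^{|A|+1}\sum_{\substack{\langle xy\rangle\\x,y\notin A}}\Big\{[\gamma(Ax)-\gamma(Ay)]^2+4\Big[\gamma(Axy)-\frac{\gamma(Ax)+\gamma(Ay)}2\Big]^2\Big\}\\&+\sum_Az^{|A|+1}\sum_{x\notin A}\theta_x[\gamma(A)-\gamma(Ax)]^2+s\sum_{A\ne\emptyset}z^{|A|}\gamma(A)^2.\end{aligned} \tag{10}$$

We call the four kinds of term the hopping, reaction, probe and mass terms. Equation (10) is the functional of Eq. (3), except that a factor $1-c$ has been dropped from the probe terms. Hence

$$(1-c)\inf\mathcal E_s\le\tilde K(s)\le\inf\mathcal E_s, \tag{11}$$

where the infimum is over finitely supported $\gamma$ with $\gamma(\emptyset)=1$.

By Eq. (9), $\mathcal E_s$ is the dissipation in a resistor network whose nodes are the finite sets. This is a form of the self-duality of the FA model [8]. It follows that we may assume $0\le\gamma\le1$, since truncating $\gamma$ to this interval increases no difference.

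### B. Two one-particle problems

Let $\|u\|^2$ be the sum of $u_x^2$ over sites, and $\|\nabla u\|^2$ the sum of $(u_x-u_y)^2$ over bonds. Define the capacities

$$F(\sigma)=\inf_u\Big[\sum_x\theta_x(1-u_x)^2+\|\nabla u\|^2+\sigma\|u\|^2\Big],\qquad F_*(\sigma)=\inf_\varphi\big[\|\nabla\varphi\|^2+\sigma\|\varphi\|^2\big].$$

Both infima are over finitely supported functions. The function $u$ lives on $\Lambda$, while $\varphi$ lives on $\mathbb Z^d\setminus\{0\}$ and equals 1 on the neighbors of the origin. The first problem describes a defect meeting the probe, and the second a defect meeting another defect.

On $\mathbb Z^d$ the Euler equation for $u$ gives

$$\frac1{F(\sigma)}=\min_{\sum\rho_x=1}\Big[\sum_x\frac{\rho_x^2}{\theta_x}+\sum_{x,y}\rho_xG_\sigma(x-y)\rho_y\Big], \tag{12}$$

where $\rho$ is supported on the probe and $G_\sigma=(\sigma-\Delta)^{-1}$ is the lattice Green function. For the persistence problem the minimizer is constant on the neighbors of the origin, so restoring the origin changes $F$ by at most $\sigma$. The same applies to $F_*$, which is the persistence problem with $\theta=\infty$.

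We use the standard expansions of $G_\sigma$ at fixed $x$ [14]. In 3D, $G_\sigma(x)=G_0(x)-\sqrt\sigma/4\pi+O(\sigma)$. In 2D, $G_\sigma(x)-(4\pi)^{-1}\ln(1/\sigma)$ has a finite limit as $\sigma\to0$. Equation (12) then gives

$$F(\sigma)=F(0)+\frac{F(0)^2}{4\pi}\sqrt\sigma+O(\sigma)\qquad\text{(3D)}, \tag{13}$$

$$F(\sigma)=\frac{4\pi}{\ln(1/\sigma)+b_0+o(1)}\qquad\text{(2D)}, \tag{14}$$

with a probe-dependent constant $b_0$, and likewise for $F_*$.

To treat both dimensions together we fix the following auxiliary quantities.

| | $\sigma_0$ | $\ell$ | $\delta\equiv z\ell^d$ |
|---|---|---|---|
| 3D | $0$ | $1/T$ | $z/T^3$ |
| 2D | $zT^2$ | $T^2z^{-1/2}$ | $T^4$ |

Set

$$C=F(\sigma_0),\qquad C_*=F_*(\sigma_0),\qquad \Gamma=z(C+C_*). \tag{15}$$

In 3D, $C$ and $C_*$ are constants. In 2D both equal $4\pi T[1+o(1)]$.

We choose trial functions $\chi$ for $F(\sigma_0)$ and $\varphi$ for $F_*(\sigma_0)$ with the following properties. They take values in $[0,1]$ and vanish for $|x|>\ell$, the function $\varphi$ is even, and their energies are $C[1+o(1)]$ and $C_*[1+o(1)]$. In 3D this is possible because $\ell\to\infty$. In 2D we take a profile that equals 1 on a fixed disk and decreases linearly in $\ln|x|$ to zero at $\ell$. Its energy is $(2\pi/\ln\ell)[1+o(1)]+O(\sigma_0\ell^2)$, which is $4\pi T[1+o(1)]$.

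The next two subsections prove the central estimate. *For every $\epsilon\in(0,1)$, all sufficiently small $T$ and all $s\ge2\sigma_0$,*

$$F\big(s+(1-\epsilon)\Gamma\big)-O(\delta)\;\le\;\frac{\tilde K(s)}z\;\le\;F\big(s+(1+\epsilon)\Gamma\big)+O(\delta). \tag{16}$$

Throughout, implied constants may depend on $\epsilon$ and the probe, but not on $T$, $s$ or $\gamma$.

We write $u_x=\gamma(\{x\})$ and $w_{xy}=\gamma(\{x,y\})$. The hopping and probe terms with $A=\{a\}$ add up to $z^2J_a$, where

$$J_a=\sum_{\substack{\langle xy\rangle\\x,y\ne a}}(w_{ax}-w_{ay})^2+\sum_{x\ne a}\theta_x(u_a-w_{ax})^2.$$

### C. Upper bound

Take any finitely supported $u$ with $0\le u\le1$. We dress it with short-range pair correlations, in the spirit of Dyson's treatment of the dilute Bose gas [15]:

$$w_{xy}=\tfrac12(u_x+u_y)\,\varphi(x-y)+(u_x\chi_y+u_y\chi_x)\,\mathbf 1[|x-y|>1].$$

If a triple contains a bond, we select one such bond $xy$, call the third site $a$, and put $\gamma(\{a,x,y\})=\frac12(w_{ax}+w_{ay})$. On all other triples, and on all larger sets, $\gamma=0$. The sums of $\gamma^2$ over pairs and over triples are both $O(\ell^d)\|u\|^2$. We now go through the terms of Eq. (10).

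*Terms with $A=\emptyset$.* On a bond $w_{xy}=\frac12(u_x+u_y)$, so the reaction terms vanish. What remains is $z[\|\nabla u\|^2+\sum\theta_x(1-u_x)^2]$.

*Mass terms.* These add up to $sz[1+O(\delta)]\|u\|^2$.

*Reaction terms with $|A|=1$.* These vanish except on a path $a,x,y$, and there only for the unselected bond $ax$. The mismatch is $\frac12(w_{ax}-w_{xy})=\frac14(u_a-u_y)$. The total is $O(z^2)\|\nabla u\|^2$.

*The terms $J_a$ with $|a|>3\ell$.* Here

$$w_{ax}=u_a[\varphi(x-a)+\chi_x]+\tfrac12(u_x-u_a)\varphi(x-a).$$

The two profiles in the square bracket have separated supports. The first part alone would therefore give $J_a\le(C+C_*)[1+o(1)]u_a^2$.

For the second part we use the product rule and $\sum_a(u_{a+r}-u_a)^2\le|r|_1^2\|\nabla u\|^2$. Its gradient energy, summed over $a$, is at most a constant times

$$\big(\|\varphi\|^2+\ell^2\|\nabla\varphi\|^2\big)\|\nabla u\|^2=O(\ell^d)\|\nabla u\|^2.$$

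We combine the two parts using $(p+p')^2\le(1+\epsilon/2)p^2+(1+2/\epsilon)p'^2$.

*The terms $J_a$ with $|a|\le3\ell$.* The functions $u$, $\varphi$, $\chi$ and the indicator are all bounded by 1, and the last three have bounded gradient energy. The product rule gives $J_a=O(1+\|\nabla u\|^2)$. There are $O(\ell^d)$ such sites.

*Hopping, reaction and probe terms with $|A|\ge2$.* These have weight at most $z^3$, and each pair or triple occurs in a bounded number of them. The total is $O(z^2\delta)\|u\|^2$.

Since $z\delta=o(\Gamma)$, adding the contributions gives

$$\frac{\mathcal E_s}z\le[1+O(\delta)]\Big[\sum\theta_x(1-u_x)^2+\|\nabla u\|^2+\big(s+(1+\epsilon)\Gamma\big)\|u\|^2\Big]+O(\delta).$$

Minimizing over $u$ and using $F\le\sum\theta_x$ proves the upper bound in Eq. (16).

### D. Lower bound

Now let $\gamma$ be any admissible function with $0\le\gamma\le1$. Every term of Eq. (10) is non-negative, so we may discard those involving three or more sites. On bonds put $\eta_{xy}=w_{xy}-\frac12(u_x+u_y)$. For $s\ge2\sigma_0$ we obtain

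$$\frac{\mathcal E_s}z\ge\sum\theta_x(1-u_x)^2+\|\nabla u\|^2+s\|u\|^2+4\|\eta\|^2+z\sum_a\Big(J_a+\sigma_0\sum_xw_{ax}^2\Big). \tag{17}$$

Fix $|a|>3\ell$. On $\Lambda\setminus\{a\}$ let $\omega_x=w_{ax}$, $\varphi_a(x)=\varphi(x-a)$ and $\xi=\varphi_a+\chi$. Form the vectors

$$X=\big(\nabla\omega,\ \sqrt{\sigma_0}\,\omega,\ \sqrt\theta\,(u_a-\omega)\big),\qquad Y=\big(\nabla\xi,\ \sqrt{\sigma_0}\,\xi,\ \sqrt\theta\,(1-\xi)\big).$$

Then $|X|^2$ is the summand in the last term of Eq. (17), and $|Y|^2=(C+C_*)[1+o(1)]$. Their scalar product is

$$X\cdot Y=\big[\nabla\omega\cdot\nabla\varphi_a+\sigma_0\,\omega\cdot\varphi_a\big]+\Big[\nabla\omega\cdot\nabla\chi+\sigma_0\,\omega\cdot\chi+\sum\theta_x(u_a-\omega_x)(1-\chi_x)\Big].$$

We extend $\omega$ to the site $a$, and to the origin if that is missing, by copying the value at a neighboring site. The new bond differences can be written as sums along detours of length at most four, so $|X|$ grows by at most a constant factor. Neither bracket changes, but the first can now be read on $\mathbb Z^d\setminus\{a\}$ and the second on $\Lambda$.

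Suppose first that $\varphi$ and $\chi$ are replaced by the exact minimizers $\varphi^*$ and $\chi^*$ (in 3D, the solutions decaying at infinity). The function $(\sigma_0-\Delta)\varphi^*$ vanishes except on the $2d$ neighbors of the origin, where by symmetry it equals $C_*/2d$. The first bracket is then $C_*\bar\omega_a$, where $\bar\omega_a$ is the mean of $\omega$ over the neighbors of $a$. Next, $(\sigma_0-\Delta)\chi^*=\theta(1-\chi^*)$ and $\sum\theta_x(1-\chi_x^*)=C$. The second bracket is then $Cu_a$.

The excess energy of a trial function equals its squared distance from the minimizer in the energy norm. Returning to $\varphi$ and $\chi$ therefore changes $X\cdot Y$ by $o(\sqrt{C+C_*})\,|X|$. The Cauchy–Schwarz inequality now gives

$$|X|^2\ge[1-o(1)]\frac{(Cu_a+C_*\bar\omega_a)^2}{C+C_*}\ge(1-\epsilon)(C+C_*)u_a^2-O(1)(\bar\omega_a-u_a)^2,$$

uniformly in $a$.

The difference $\bar\omega_a-u_a$ is the mean of $\eta_{ay}+\frac12(u_y-u_a)$ over the neighbors $y$. Its square sums to $O(\|\eta\|^2+\|\nabla u\|^2)$. In Eq. (17) this is multiplied by $z$, so the $\eta$ part is absorbed by $4\|\eta\|^2$. The omitted sites satisfy $\sum_{|a|\le3\ell}\Gamma u_a^2=O(\delta)$. Hence

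$$\frac{\mathcal E_s}z\ge\sum\theta_x(1-u_x)^2+[1-O(z)]\|\nabla u\|^2+\big(s+(1-\epsilon)\Gamma\big)\|u\|^2-O(\delta).$$

Together with Eq. (11), this completes the proof of Eq. (16).

## V. Results

### A. Relaxation times

In 3D we may put $s=0$ in Eq. (16). Since $\delta=o(\sqrt z)$ and $\epsilon$ is arbitrary, Eq. (13) gives

$$\frac1{\tau_\alpha}=zC\Big[1+\frac C{4\pi}\sqrt{z(C+C_*)}+o(\sqrt z)\Big]. \tag{18}$$

The capacities follow from Eq. (12). Let $G_W=G_0(0)=0.252731\ldots$ be Watson's integral in our normalization [14]. For $\rho$ uniform on the six neighbors of the origin, the Green-function term equals $G_W-\frac16$. Thus

$$C_*=\frac1{G_W-1/6}=11.619\ldots$$

Table I lists $C$ for two probes.

*Table I. Low-temperature limits in 3D. The last two columns are derived in Secs. V B and V D.*

| Probe | $C$ | $\tau_c/\tau_\alpha$ | $f$ |
|---|---|---|---|
| Persistence | $(G_W-\frac1{12})^{-1}=5.903$ | $0.337$ | $0.508$ |
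| One site, coupling $\theta$ | $\theta/(1+G_W\theta)$ | $C/(C+C_*)$ | $G_W\theta/(1+G_W\theta)$ |

### B. Power-law exponent and cut-off time in 3D

This is our main result. *For every probe in 3D, including the persistence function, and along every sequence with $T\to0$, $t\to\infty$ and $t/\tau_c$ bounded,*

$$K(t)=-[1+o(1)]\,\frac{zC^2}{(4\pi t)^{3/2}}\,e^{-t/\tau_c},\qquad \frac1{\tau_c}=z(C+C_*). \tag{19}$$

To prove it, we may pass to a subsequence on which $\Gamma t\to\mu\ge0$. Because $t=O(1/z)$, we have $\delta\sqrt t\to0$. We insert $s=\lambda/t$ in Eq. (16), use Eq. (13), and let $\epsilon\to0$ after taking the limit. This gives

$$\frac{\tilde K(\lambda/t)-zC}{z/\sqrt t}\to\frac{C^2}{4\pi}\sqrt{\lambda+\mu}.$$

This is Eq. (4) with $N=z/\sqrt t$ and $k(x)=C^2(4\pi x)^{-3/2}e^{-\mu x}$, so Eq. (5) proves Eq. (19). The error in Eq. (6) is $O(z/t+z^2)=o(N)$, so the discrete memory function has the same tail. Using Eq. (18) and restoring $D$ gives Eq. (2).

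The exponent also appears in the autocorrelation function of the local energy $n_0$. There $\Omega=e_0/\sqrt z$, and $\tilde K(s)+s$ is the infimum of $\mathcal E_s/z$ with $\theta=0$ and the constraint $u_0=1$. For $s\le1$, Secs. IV C and IV D apply with $\chi=0$ and $C=0$, and with $F(\sigma)$ replaced by $1/G_\sigma(0)$. In the same limit we find

$$K(t)\simeq-G_W^{-2}(4\pi t)^{-3/2}e^{-zC_*t}.$$

### C. Two dimensions

*For every probe in 2D, along every sequence with $T\to0$, $t\to\infty$ and $t/\tau_c$ bounded,*

$$K(t)=-[1+o(1)]\,\frac{4\pi z}{t\ln^2t}\,e^{-t/\tau_c},\qquad \frac1{\tau_c}=8\pi zT. \tag{20}$$

Here $\Gamma\tau_c\to1$ and $\ln t=O(1/T)$, so $\delta\ln^2t\to0$. Moreover $\lambda/t\ge2\sigma_0$ for small $T$. Equations (14) and (16) give Eq. (4) with

$$P=\frac{4\pi z}{\ln t+b_0},\qquad N=\frac z{\ln^2t},\qquad \Phi(\lambda)=4\pi\ln(\lambda+\mu).$$

Hence $k(x)=4\pi e^{-\mu x}/x$, which proves Eq. (20). The error in Eq. (6) is again $o(N)$.

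In 2D even the amplitude and the cut-off are independent of the probe. The prefactor $1/(t\ln^2t)$ has logarithmic slope $-(1+2/\ln t)$, so a fitted exponent would depend on the time window.

### D. Tail weight and wavenumber dependence

Following Ref. [3], we describe the short-time rate by $\tau_s=1/v$. The fraction of this rate cancelled by the negative tail is $f=1-\tau_s/\tau_\alpha$, here with the cut-off included. In 3D, Eq. (18) gives $f\to1-C/\sum\theta_x$.

For the scattering function of a one-site probe, put $\theta_q=\theta[1-\hat p(q)]$. At each $q$ with $\theta_q>0$,

$$\tau_s\simeq\frac1{z\theta_q},\qquad \tau_\alpha\simeq\tau_s+\frac{G_W}z,\qquad f\to\frac{G_W\theta_q}{1+G_W\theta_q}.$$

An additive form of this kind for $\tau_\alpha(q)$ was proposed in Ref. [16]. The exponent is 3/2 at every such wavenumber, while $f\to0$ as $q\to0$. The time $\tau_s$ varies as $q^{-2}$ until $q$ reaches the inverse jump length, whereas $\tau_\alpha$ does so only while $G_W\theta_q\ll1$. These trends agree with those reported in Ref. [3].

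### E. Large probes: Stretched relaxation

For a fixed probe in 3D, Eq. (16) implies $\psi(\tau_\alpha x)\to e^{-x}$. The tail is then only a small correction on the alpha time scale. This changes when the probe is as large as the distance between defects.

Let $\theta_x=\theta>0$ for $|x|\le R$ and zero otherwise. The Appendix proves the following. *As $T\to0$ with $\nu=zR^3$ fixed, for every $x>0$,*

$$\psi(R^2x)\to e^{-4\pi\nu/3}\,\Psi(x),\qquad \Psi(x)=\exp\big(-8\nu\sqrt{\pi x}-4\pi\nu x\big). \tag{21}$$

The relaxation has two steps, a fast drop to a plateau followed by the alpha decay $\Psi$. The function $\Psi$ is the classical result for independent walkers [6,17]. What we add is that it holds for the interacting FA dynamics. For large $\nu$ it approaches a stretched exponential with stretching parameter $1/2$.

Since $\Psi$ is completely monotone, its memory function has a monotone negative tail [18]. Its transform $1/\tilde\Psi(s)-s$ behaves as $4\pi\nu\sqrt s$ at large $s$. By Sec. II B the tail is $-2\sqrt\pi\,\nu x^{-3/2}$ as $x\to0$. In unscaled time this is the power law of Eq. (19) with $C=4\pi R$.

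When $\Psi$ is sampled at a small interval $\Delta x$, we have $K_0\propto\sqrt{\Delta x}$ and $\sum_jK_j\propto\Delta x$. The discrete tail weight therefore satisfies $1-f\propto\sqrt{\Delta x}$, and $f$ approaches unity as the alpha time grows relative to the sampling interval.

## VI. Discussion

### A. Origin of the exponent and the cut-off

The power law in Eq. (2) is the probability that a diffusing defect is back at its starting point after a time $t$. It carries a negative sign because a returning defect cannot relax a probe that it has already relaxed. The exponent is common to all probes because a distant defect senses a probe only through its capacity.

The cut-off rate is the sum of two rates. Other defects relax the probe at rate $1/\tau_\alpha$, and branching and coalescence erase a fluctuation of the defect density at rate $C_*cD$. Thus $\tau_\alpha$ helps to determine $\tau_c$ at leading order, while $\tau_c$ affects $\tau_\alpha$ only through the $\sqrt z$ correction in Eq. (18). All calculations were done in infinite volume, so in this model the cut-off is not a finite-size effect.

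### B. Relation to earlier work

The idea that diffusing defects produce square-root relaxation is due to Glarum and Bordewijk [5,6], and it rests on Smoluchowski's transient rate [17]. Their defects are independent and conserved, so the term $C_*cD$ has no counterpart in their theory. Dyre [7] proposed that the $\omega^{-1/2}$ decay is a long-time tail specific to three dimensions. Equations (19) and (20) provide a microscopic example of such a dependence on dimension.

For the FA model, Jack, Mayer and Sollich [8] obtained the critical exponents and the duality used in Sec. IV A. Cancrini *et al.* [9] bounded the spectral gap. Shapira [10] found the persistence time up to constant factors, in part by a variational method related to Eq. (3). The last two works treat a variant in which the flip rate does not grow with the number of mobile neighbors. Equation (19) requires more than these results provide: at $t\sim\tau_c$ one needs the exact leading term of $\tilde K(s)$ and the full $s$-dependence of the next term.

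### C. Comparison with the simulations

The model reproduces the functional form found in Ref. [3], the 3D exponent, its independence of temperature and observable, and the proportionality of $\tau_c$ to $\tau_\alpha$ on cooling.

There are also clear differences. For fixed probes $\tau_c/\tau_\alpha\to C/(C+C_*)<1$, whereas the 3D simulations gave 2–3. Strong stretching requires a large probe, and in that regime we have established the exponent but do not claim the simple cut-off of Eq. (1). Equation (20) does not predict the fitted 2D value of 1.58. Finally, the 3D model is Arrhenius, so it cannot test the fragile-to-strong crossover proposed in Ref. [3].

## VII. Conclusion

The memory function that Bailey introduced as a fitting form is asymptotically exact for local probes of the 3D Fredrickson–Andersen model at low temperature. Its exponent is 3/2, and its amplitude and cut-off are given by Eq. (2). That equation also provides a test for other systems. If the same mechanism operates with dilute defects, then $A\tau_\alpha^2$ and $1/\tau_c-1/\tau_\alpha$ should each take one value for all local probes at a given temperature.

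## Appendix: The large-probe limit

We prove Eq. (21) by comparing with independent walkers from both sides. Let $u_t$ solve $\partial_tu=\Delta u+\theta(1-u)$ with zero initial data. Thus $u_t(y)$ is the probability that a single walker started at $y$ has triggered the probe by time $t$. Put $b(t)=z\sum_yu_t(y)$ and $\psi_0=e^{-b}$.

A walker that penetrates the ball spends a time of order $R^2$ inside it. By the invariance principle, $u_{R^2x}(Ry)$ therefore tends to the Brownian hitting probability of the unit ball. This is 1 for $|y|<1$ and $|y|^{-1}\operatorname{erfc}[(|y|-1)/(2\sqrt x)]$ outside. Exponential tail bounds for the walk allow us to sum over starting points, which gives

$$b(R^2x)\to\nu\big(4\pi/3+8\sqrt{\pi x}+4\pi x\big). \tag{A1}$$

*Upper bound on $\tilde\psi$.* Deleting the second square in Eq. (8) can only increase $\tilde\psi$, and it leaves the symmetric exclusion process. We use Proposition 1.2.1 of Ref. [19]. It states that, for a summable potential of one sign, the expected exponential of its time integral under symmetric exclusion is at most that for independent walkers with the same initial configuration. After averaging over the initial state, the latter is $\prod_y[1-cu_t(y)]\le e^{-(1-c)b(t)}$. Hence

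$$\tilde\psi(s)\le\int_0^\infty e^{-st-(1-c)b(t)}dt. \tag{A2}$$

*Lower bound on $\tilde\psi$.* Consider symmetric functions $h$ of tuples $X=(x_1,\dots,x_n)$, with squared norm $\sum_n(z^n/n!)\sum_Xh(X)^2$. Define

$$(H_0h)(X)=-\sum_i\Delta_ih(X)+\sum_i\theta_{x_i}[h(X)-h(X\setminus x_i)]+z\sum_y\theta_y[h(X)-h(X,y)].$$

The quadratic form of $H_0$ consists of the hopping and probe terms of Eq. (10), with coinciding sites now allowed.

Substitution shows that $h_t(X)=\psi_0(t)\prod_iu_t(x_i)$ satisfies $\partial_th_t=-H_0h_t$, and $h_0$ is the indicator of the empty tuple. Therefore $h=\int_0^\infty e^{-st}h_t\,dt$ obeys

$$\langle h,(s+H_0)h\rangle=h(\emptyset)=\tilde\psi_0(s).$$

Since $z\sum_y u_t(y)^2\le b$, we have $\|(n+1)h_t\|^2\le(b^2+3b+1)e^{-b}$. It follows that $\|(n+1)h\|=O(1/s)$. Note also that adding a site to $X$ cannot increase $h(X)$.

We now define a trial function on sets. Put $\gamma(B)=h(B)$ if $B$ contains no bond. Put $\gamma(Axy)=\frac12[h(Ax)+h(Ay)]$ if $xy$ is the only bond in $Axy$. Otherwise put $\gamma=0$. This function is admissible: at fixed $T$ and $s$, $\mathcal E_s$ is bounded by a multiple of $\sum_B(1+|B|)z^{|B|}\gamma(B)^2$, so finite truncations of $\gamma$ converge.

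If $Ax$ and $Ay$ both contain no bond, the reaction term vanishes and the hopping term is one of those of $H_0$. Probe and mass terms involving only bond-free sets are likewise terms of $s+H_0$. We bound each remaining term by a constant times the sum of the squares of its entries. Three kinds of non-zero entry occur.

1. The entry is a set $B$ with exactly one bond. For $s\le1$ its total weight is $O(|B|)z^{|B|}$, because $z\sum\theta_y=O(1)$. Its value is an average of $h$ over two sets with one site fewer. Each such smaller set $B'$ arises from at most $6|B'|$ sets $B$.
2. The entry is a bond-free set $Ax$ for which $Ay$ contains a bond. Then $x$ lies within distance 2 of $A$, which leaves $O(|A|)$ choices of $x$ and $y$. The weight is $z^{|A|+1}$, and $h(Ax)\le h(A)$.
3. The entry is a bond-free set $A$ in a probe term with $x$ adjacent to $A$. There are at most $6|A|$ choices of $x$, each with weight at most $\theta z^{|A|+1}$.

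Each kind contributes $O(z)\|(n+1)h\|^2$. Using $\tilde\psi(s)\ge2\langle g\rangle-\langle g,(s+H)g\rangle$, we conclude that

$$\tilde\psi(s)\ge2\gamma(\emptyset)-s\gamma(\emptyset)^2-\mathcal E_s(\gamma)\ge\tilde\psi_0(s)-O(z/s^2). \tag{A3}$$

Finally, put $s=\lambda/R^2$ and divide by $R^2$. The error in Eq. (A3) becomes $O(zR^2)=O(1/R)$. By Eqs. (A1)–(A3), the Laplace transform of $\psi(R^2x)$ converges to that of the right-hand side of Eq. (21). Since $\psi$ is monotone, the continuity theorem gives Eq. (21).

## References

1. A. I. Nielsen *et al.*, J. Chem. Phys. **130**, 154508 (2009).
2. F. Pabst *et al.*, J. Phys. Chem. Lett. **12**, 3685 (2021).
3. N. P. Bailey, "A memory function analysis of non-exponential relaxation in viscous liquids," arXiv:0904.2480.
4. G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. **53**, 1244 (1984).
5. S. H. Glarum, J. Chem. Phys. **33**, 639 (1960).
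6. P. Bordewijk, Chem. Phys. Lett. **32**, 592 (1975).
7. J. C. Dyre, Phys. Rev. E **72**, 011501 (2005); Europhys. Lett. **71**, 646 (2005).
8. R. L. Jack, P. Mayer and P. Sollich, J. Stat. Mech. (2006) P03006.
9. N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli, Probab. Theory Relat. Fields **140**, 459 (2008).
10. A. Shapira, "A note on the Fredrickson-Andersen one spin facilitated model in stationarity," arXiv:2005.13327.
11. H. Mori, Prog. Theor. Phys. **33**, 423 (1965).
12. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Sec. XIII.1.
13. T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Secs. I.3 and IV.4.
14. B. D. Hughes, *Random Walks and Random Environments*, Vol. 1 (Oxford University Press, 1995).
15. F. J. Dyson, Phys. Rev. **106**, 20 (1957).
16. L. Berthier, D. Chandler and J. P. Garrahan, Europhys. Lett. **69**, 320 (2005).
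17. M. von Smoluchowski, Z. Phys. Chem. **92**, 129 (1917).
18. R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012), Chaps. 6 and 7.
19. J. Gärtner, F. den Hollander and G. Maillard, Electron. J. Probab. **12**, 516 (2007); arXiv:math/0605657.
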